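\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\SSR}{\textup{SSR}}
\newcommand{\DSPACE}{\mathrm{DSPACE}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\cut}{\operatorname{cut}}
\newcommand{\enc}{\operatorname{enc}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\problem}[3]{%
  \begin{center}\fbox{\parbox{0.9\linewidth}{#1\\[2pt]
  \textbf{Input:} #2\\[2pt]\textbf{Question:} #3}}\end{center}}

\title{Subset Sum Reconfiguration Is PSPACE-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \textsc{Subset Sum Reconfiguration}, we are given items with positive integer sizes, an interval, and two sets of items whose total sizes lie in the interval. The question is whether one set can be turned into the other by adding or removing one item at a time, with the total never leaving the interval. Ito and Demaine [J.\ Comb.\ Optim.\ 2014] showed that this problem is weakly NP-hard. Cardinal et al.\ [Theor.\ Comput.\ Sci.\ 2020] asked whether the more general \textsc{Knapsack Reconfiguration} is PSPACE-complete.

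We answer their question by proving that \textsc{Subset Sum Reconfiguration} is already PSPACE-complete. We also determine its complexity when the numbers are written in unary: it is then complete for $\DSPACE(\log^2 N)$, where $N$ is the input length. In particular, the unary problem can be solved in time $N^{O(\log N)}$, and this is optimal under the Exponential Time Hypothesis. The algorithm adapts the shape graphs that Gima, Ito, Kobayashi, and Otachi [ESA 2022] used for the reconfiguration of MSO-definable sets, and the reduction follows the outline of their hardness proof for forests of depth~$3$.
\end{abstract}

\section{Introduction}

Combinatorial reconfiguration studies whether two solutions of a problem are connected by a sequence of small changes that passes only through solutions~\cite{IDHPSUU11,Heuvel13,Nishimura18}. For many classic NP-complete problems, this question is PSPACE-complete. Examples are satisfiability~\cite{GKMP09} and independent sets~\cite{HD05}. The hardness proofs typically use many local constraints, each of which controls a few elements of the solution.

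\textsc{Subset Sum} has no local constraints. In its reconfiguration version, introduced by Ito and Demaine~\cite{ID14}, items are added and removed one at a time, and the only requirement is that their total size stays in a given interval. Equivalently, we look for a path in the hypercube between two parallel hyperplanes. The problem belongs to PSPACE. Ito and Demaine originally stated that it is strongly NP-hard, and later corrected this to weak NP-hardness~\cite{IDerr}.

Cardinal, Demaine, Eppstein, Hearn, and Winslow~\cite{CDEHW20} proved PSPACE-completeness for hypercube paths constrained by some constant number of linear inequalities. The case of two inequalities contains \textsc{Knapsack Reconfiguration}, which in turn contains the problem of Ito and Demaine. They called the PSPACE-completeness of \textsc{Knapsack Reconfiguration} ``a tantalizing open question.'' To our knowledge, weak NP-hardness has remained the best lower bound for \textsc{Subset Sum Reconfiguration}, and no algorithm exploiting small numbers has been known.

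In this paper, we determine the complexity of the problem for both binary and unary numbers. Our starting point is the work of Gima, Ito, Kobayashi, and Otachi~\cite{GIKO22} on vertex sets defined in monadic second-order logic (MSO). They group the vertices into a few \emph{types}, summarize a solution by its \emph{shape}, and show that solutions of one shape and size can be transformed into each other. Reachability can then be decided in a small graph of shapes. We show that the items of a subset sum instance can be grouped into logarithmically many types for which a version of this statement holds. We then show that each type can really serve as a counter, which gives matching lower bounds.

\subsection{Our results}

We abbreviate \textsc{Subset Sum Reconfiguration} as \SSR{} and denote the input length by $N$. The formal definitions are in Section~\ref{sec:pre}. We prove the following.
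\begin{enumerate}
\item \SSR{} is PSPACE-complete.
  \begin{itemize}
  \item The same follows for \textsc{Knapsack Reconfiguration}, for hypercube paths under two inequalities, and for repacking two bins.
  \end{itemize}
\item With numbers in unary, \SSR{} can be solved in time $N^{O(\log N)}$ and in space $O(\log^2 N)$.
  \begin{itemize}
  \item Hence \SSR{} is not strongly NP-hard, unless all of NP can be solved in quasi-polynomial time.
  \end{itemize}
\item With numbers in unary, \SSR{} is hard for $\DSPACE(\log^2 N)$ under logspace reductions, and thus complete for this class.
  \begin{itemize}
  \item Under the Exponential Time Hypothesis (ETH)~\cite{IP01}, it cannot be solved in time $N^{o(\log N)}$. In particular, \SSR{} has no pseudo-polynomial algorithm.
  \end{itemize}
\end{enumerate}
The first and third results come from a single reduction.

\subsection{Related work}

Ito and Demaine~\cite{ID14} proved PSPACE-completeness when a conflict graph forbids certain pairs of items. They also gave a polynomial-time approximation scheme for maximizing the smallest total in a sequence. Cardinal et al.~\cite{CDEHW20} proved strong PSPACE-completeness for a variant in which the total is fixed and up to three items change in one step. Kam, Kamali, Miller, and Nishimura~\cite{KKMN24} studied moving items between bins and proved strong NP-hardness when the number of bins is unbounded.

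The notion of shapes in~\cite{GIKO22} goes back to Knop, Kouteck\'y, Masa\v{r}\'ik, and Toufar~\cite{KKMT19}. Section~\ref{sec:alg} takes its plan from~\cite[Section~3]{GIKO22}. There, vertices of one type are twins. Our items of one type have different sizes, and they can be exchanged only when the total is close to an end of the interval. Sets of one shape therefore need not be connected, and we have to identify the types in which they are.

Section~\ref{sec:hard} takes two ideas from~\cite[Section~5]{GIKO22}. Information is stored in unary in groups of interchangeable elements, and correctness is proved by examining what happens between two consecutive \emph{clean} sets. In~\cite{GIKO22}, an MSO formula restricts the sets in between. Our main task is to obtain comparable control from one interval constraint. We also use two standard devices: undirected reachability can simulate a deterministic machine~\cite{LP82,Wrochna18}, and bounded counters can be tested by reversible rules (cf.~\cite{MM82}).

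\section{Preliminaries}
\label{sec:pre}

We write $[a,b]$ for the set of integers from $a$ to $b$ and put $[d]=[1,d]$. For a set $X$ and an element $i$, the set $X\triangle i$ is obtained by adding $i$ if it is absent and removing it otherwise.

\paragraph{Problem definitions.}
Let $U$ be a set of $n$ items with positive integer sizes $s(i)$, and let $s(X)=\sum_{i\in X}s(i)$ be the \emph{total} of $X\subseteq U$. Given integers $L\le H$, we call $X$ \emph{feasible} if $L\le s(X)\le H$. A \emph{move} leads from a feasible set $X$ to a feasible set $X\triangle i$, and we say that it \emph{flips}~$i$. We write $X\sim Y$ if a sequence of moves leads from $X$ to $Y$. Moves are reversible, so this is an equivalence relation on feasible sets.

\problem{\textsc{Subset Sum Reconfiguration} (\SSR)}
{Items $U$ with sizes $s$, integers $0\le L\le H$, and feasible sets $S,S'\subseteq U$.}
{Does $S\sim S'$ hold?}

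Numbers are written in binary, except in \emph{unary} \SSR.

\paragraph{Space complexity.}
We use the following two theorems.

\begin{proposition}[\cite{Savitch70}]\label{prop:savitch}
A nondeterministic computation using space $f(N)\ge\log N$, where $f$ is space-constructible, can be simulated deterministically in space $O(f(N)^2)$.
\end{proposition}

\begin{proposition}[\cite{Reingold08}]\label{prop:reingold}
Whether two given vertices of an undirected graph with $M$ vertices are connected can be decided deterministically in space $O(\log M)$.
\end{proposition}

Since a sequence of moves can be guessed one move at a time, \SSR{} belongs to PSPACE by Proposition~\ref{prop:savitch}.

\paragraph{Small and large items.}
The \emph{width} of an instance is $w=H-L$. An item $i$ is \emph{small} if $s(i)\le w/2$, and \emph{large} if $w/2<s(i)\le w$. The \emph{slack} of a large item is $e(i)=w-s(i)$. Items of size more than $w$ can never be flipped. The next lemma is a folklore balancing argument.

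\begin{lemma}\label{lem:order}
Let $J$ be a closed real interval of length $\lambda\ge0$, and let $\delta_1,\dots,\delta_p$ be numbers of absolute value at most $\lambda/2$. If $x$ and $x+\delta_1+\dots+\delta_p$ lie in $J$, then the numbers $\delta_r$ can be added to $x$ in some order such that all partial sums lie in $J$.
\end{lemma}
\begin{proof}
Zeros can be added first. As long as numbers of both signs remain, add a positive one if the current sum is in the lower half of $J$, and a negative one otherwise. This keeps the sum in $J$. Once only one sign remains, the sum moves monotonically to its final value.
\end{proof}

Applying the lemma with the interval from $L$ to $H$ gives the following.

\begin{observation}\label{obs:small}
If two feasible sets $X$ and $Y$ differ only in small items, then $X\sim Y$.
\end{observation}

\section{A quasi-polynomial algorithm for small width}
\label{sec:alg}

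This section is devoted to the upper bounds.

\begin{theorem}\label{thm:alg}
\SSR{} with $n$ items and width $w$ can be solved in time $(n+w)^{O(\log(w+2))}+N^{O(1)}$. Furthermore, unary \SSR{} belongs to $\DSPACE(\log^2N)$.
\end{theorem}

We first define types and shapes. Next we show that sets of the same shape are connected, provided that they agree on the types that never move. Finally, we reduce the problem to connectivity in a graph on the shapes.

If $S$ and $S'$ differ in an item of size more than $w$, the answer is no. Otherwise we delete all such items and subtract from $L$ and $H$ the total of those that were in $S$. (This may make $L$ negative, which does no harm.) From now on, every item is small or large.

We partition the large items into \emph{types}. One type consists of the items of slack $0$. For each integer $r\ge0$, one type consists of the items with $(3/2)^r\le e(i)<(3/2)^{r+1}$. Let $V_1,\dots,V_t$ be the nonempty types, so that $t=O(\log(w+2))$. If $\lambda_j$ is the minimum slack in $V_j$, then
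\begin{equation}\label{eq:type}
\lambda_j\le e(i)\le \tfrac32\lambda_j\qquad\text{for all } i\in V_j .
\end{equation}
The \emph{profile} of a set $X$ in $V_j$ is the quadruple
\[
\Bigl(\,|X\cap V_j|,\ \ s(X\cap V_j),\ \ \min_{i\in X\cap V_j}s(i),\ \ \min_{i\in V_j\setminus X}s(i)\Bigr),
\]
where an empty minimum is $\infty$. The \emph{shape} of $X$ consists of its $t$ profiles and the total of its small items. The shape determines $s(X)$, and hence whether $X$ is feasible.

We say that $V_j$ is \emph{movable} in a feasible set $X$ if some move from $X$ flips an item of $V_j$. This happens exactly when a smallest item of $V_j\setminus X$ can be added or a smallest item of $X\cap V_j$ can be removed. Thus the shape of $X$ also determines which types are movable in $X$.

\begin{lemma}\label{lem:near}
Let $X$ and $Y$ be feasible sets that agree outside $V_j$ and satisfy $|X|=|Y|$ and $s(X)=s(Y)$. If $s(X)\le L+\lambda_j$ or $s(X)\ge H-\lambda_j$, then $X\sim Y$.
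\end{lemma}
\begin{proof}
Pair the items of $Y\setminus X$ with those of $X\setminus Y$ arbitrarily. By~\eqref{eq:type}, exchanging the two items of a pair changes the total by at most $\lambda_j/2$.

Suppose that $s(X)\le L+\lambda_j$. By Lemma~\ref{lem:order}, we can order the exchanges so that the total lies between $L$ and $L+\lambda_j$ after each of them. We perform an exchange by first adding the new item $i$ and then removing the old one. The set in between is feasible, as its total is at least $L$ and at most $L+\lambda_j+w-e(i)\le H$.

If $s(X)\ge H-\lambda_j$, we use the interval from $H-\lambda_j$ to $H$ and remove before adding.
\end{proof}

The hypothesis on the total can be replaced by movability.

\begin{lemma}\label{lem:movable}
Let $X$ and $Y$ be feasible sets of the same shape that agree outside $V_j$. If $V_j$ is movable in $X$, then $X\sim Y$.
\end{lemma}
\begin{proof}
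If an item of $V_j$ can be added to $X$, let $i$ and $i'$ be smallest items of $V_j\setminus X$ and $V_j\setminus Y$, respectively. Otherwise, let them be smallest items of $X\cap V_j$ and $Y\cap V_j$. In both cases $s(i)=s(i')$, and $X\triangle i$ and $Y\triangle i'$ are feasible.

Denote the sets $X$ and $X\triangle i$ by $X^-\subset X^+$, and the sets $Y$ and $Y\triangle i'$ by $Y^-\subset Y^+$. Then
\[
(s(X^-)-L)+(H-s(X^+))=w-s(i)=e(i)\le \tfrac32\lambda_j .
\]
One of the two summands on the left is therefore at most $\lambda_j$. Lemma~\ref{lem:near} gives $X^-\sim Y^-$ or $X^+\sim Y^+$, and either relation implies $X\sim Y$.
\end{proof}

A type is \emph{active} if it is movable in some set $X\sim S$. A set is \emph{anchored} if it agrees with $S$ on all inactive types. Every set reachable from $S$ is anchored.

\begin{lemma}\label{lem:sameshape}
If $X\sim S$ and $Y$ is an anchored set with the same shape as $X$, then $Y\sim S$.
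\end{lemma}
\begin{proof}
We can turn $X$ into $Y$ by replacing first the small items and then the intersection with one active type at a time. All intermediate sets have the same shape. By Observation~\ref{obs:small}, it suffices to treat the case where $X$ and $Y$ agree outside a single active type $V_j$.

Take a shortest sequence of moves $X=X_0,\dots,X_p$ such that $V_j$ is movable in $X_p$. It exists because $X\sim S$ and $V_j$ is active. By minimality, none of its moves flips an item of $V_j$. Thus the set $Y_r=(X_r\setminus V_j)\cup(Y\cap V_j)$ has the same shape as $X_r$ for every $r$, and $Y=Y_0,\dots,Y_p$ is a sequence of moves. Lemma~\ref{lem:movable} gives $X_p\sim Y_p$, and hence $X\sim Y$.
\end{proof}

The \emph{shape graph} has the shapes of feasible sets as its vertices. Two shapes are adjacent if some move leads from a set of one shape to a set of the other. Let $\mathcal K$ be the connected component that contains the shape of $S$.

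\begin{lemma}\label{lem:shapegraph}
We have $S\sim S'$ if and only if the following conditions hold:
\begin{itemize}
\item the shape of $S'$ belongs to $\mathcal K$;
\item $S$ and $S'$ agree on every type that is movable in no shape of $\mathcal K$.
\end{itemize}
\end{lemma}
\begin{proof}
We claim that $\mathcal K$ consists exactly of the shapes of the sets reachable from $S$. These shapes clearly belong to $\mathcal K$. For the converse, let $X\sim S$ have shape $\sigma$, and let $\tau$ be adjacent to $\sigma$. Choose feasible sets $Y$ and $Y\triangle i$ of shapes $\sigma$ and $\tau$. If $i$ is large, then its type is movable in $Y$, hence in $X$, and so it is active.

Obtain $Z$ from $Y$ by replacing $Y\cap V_j$ with $X\cap V_j$ for each inactive type $V_j$. Then $Z$ is anchored and has shape $\sigma$, so $Z\sim S$ by Lemma~\ref{lem:sameshape}. As $i$ is not in an inactive type, $Z\triangle i$ has shape $\tau$. It is therefore feasible and reachable from $S$. The claim follows by induction along paths in $\mathcal K$.

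By the claim, a type is active if and only if it is movable in some shape of $\mathcal K$. The two conditions thus say that $S'$ is anchored and has the shape of a set reachable from $S$. They are necessary, and they are sufficient by Lemma~\ref{lem:sameshape}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
A shape can be encoded by a string of $b=O(\log(w+2)\log(n+w))$ bits. We regard the shape graph as a graph on all $2^b$ strings, in which the strings that do not encode the shape of a feasible set are isolated.

Adjacency of two given strings can be verified nondeterministically with $O(\log(n+w))$ bits of working memory. We guess the flipped item $i$, go through the items type by type, and guess for each item whether it belongs to a set $X$. We store only the totals of $X$ and $X\triangle i$ and their profiles in the current type. At the end of a type, we compare the profiles with the strings. The small items are handled in the same way, and at the very end we check feasibility. Consequently, adjacency can be decided deterministically in time $(n+w)^{O(1)}$.

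A breadth-first search now computes $\mathcal K$ in time $(n+w)^{O(\log(w+2))}$, and Lemma~\ref{lem:shapegraph} gives the answer.

In the unary case $n,w\le N$, so $b=O(\log^2N)$. By Proposition~\ref{prop:savitch}, adjacency can be decided in space $O(\log^2N)$. We test membership in $\mathcal K$ by Proposition~\ref{prop:reingold}, recomputing adjacencies whenever they are needed. This takes space $O(b+\log^2N)$. Running through all strings, we can check both conditions of Lemma~\ref{lem:shapegraph} in the same space.
\end{proof}

\section{Hardness for binary and unary numbers}
\label{sec:hard}

We now prove the lower bounds.

\begin{theorem}\label{thm:hard}
\SSR{} is PSPACE-complete. Unary \SSR{} is complete for $\DSPACE(\log^2N)$ under logspace reductions.
\end{theorem}

The reduction uses groups of identical large items as counters. The total of a set reveals very little about these counters, so the simulated memory is kept in the choice among different sets with the same total. The small items specify a collection of \emph{checkpoints}, arranged along a ladder in the plane. Two additional counters give a location on the ladder, and walking once around a face of the ladder executes one rule on the memory. Most sets in a sequence are not exactly at a checkpoint, and we have to prove that they cannot take shortcuts.

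\subsection{Balanced rewriting}

Let $\uu_1,\dots,\uu_d$ be the unit vectors of $\mathbb Z^d$. The \emph{value} of $z\in\mathbb Z^d$ is $\val(z)=\sum_{g=1}^d4^gz_g$. A \emph{letter} is a vector $\pm\uu_g$, and a \emph{rule} is a nonempty word of letters whose sum has value $0$.

Fix an integer $B\ge1$. A word $\omega_1\cdots\omega_r$ \emph{links} $z$ to $z+\omega_1+\dots+\omega_r$ if $z+\omega_1+\dots+\omega_j\in[0,B]^d$ for all $j\in[0,r]$. Given a list of rules, two vectors are \emph{equivalent} if they are connected in the undirected graph on $[0,B]^d$ whose edges are the links by these rules.

\problem{\textsc{Balanced Rewriting}}
{Positive integers $d$ and $B$ in unary, a nonempty list of rules, and vectors $a,a'\in[0,B]^d$ of the same value.}
{Are $a$ and $a'$ equivalent?}

\begin{lemma}\label{lem:rewriting}
Every language in PSPACE reduces in logspace to \textsc{Balanced Rewriting}. For a language in $\DSPACE(\log^2N)$, the reduction can be chosen so that $d=O(\log N)$ on inputs of length $N$.
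\end{lemma}
\begin{proof}
Take a deterministic machine for the language with a read-only input tape and one binary work tape. We may assume that it has a unique accepting configuration, in which it halts. Divide the work tape into $k$ blocks. For polynomial space, each block is one cell and $k=N^{O(1)}$. For space $O(\log^2N)$, each block has $\lceil\log_2N\rceil$ cells and $k=O(\log N)$.

Fix an input. A configuration is a vector $r=(r_0,\dots,r_k)\in[0,D]^{k+1}$ with $D=N^{O(1)}$. Here $r_0$ encodes the state and the positions of both heads, and $r_j$ is the content of block $j$. The steps of the machine are described by polynomially many \emph{instructions} of the form
\[
\text{if } (r_0,r_j)=(\alpha,\gamma),\ \text{then replace this pair with } (\alpha',\gamma'),
\]
where $j\ge1$ is determined by $\alpha$. At most one instruction applies to each vector, and none applies to the accepting configuration. It follows that the set of vectors from which the instructions lead to the accepting configuration is closed under applying instructions both forwards and backwards. Hence the machine accepts if and only if the initial and accepting configurations are connected by instructions used in either direction.

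Put $d=2k+2$ and $B=4D$. For $r\in[0,D]^{k+1}$, define $\enc(r)\in[0,B]^d$ by
\[
\enc(r)_{2j+1}=4r_j,\qquad \enc(r)_{2j+2}=D-r_j\qquad (j\in[0,k]).
\]
All these vectors have the same value. Consider the words
\[
\mathsf{inc}_j=(\uu_{2j+1})^4\,(-\uu_{2j+2}),\qquad
\mathsf{dec}_j=(\uu_{2j+2})\,(-\uu_{2j+1})^4,
\]
where powers denote repetition. The sum of each word has value $0$. The word $\mathsf{inc}_j$ links $\enc(r)$ to some vector if and only if $r_j<D$, and it then increases $r_j$ by one. Likewise, $\mathsf{dec}_j$ requires $r_j>0$ and decreases $r_j$ by one. Therefore
\[
\mathsf{set}_j(\gamma,\gamma')=\mathsf{dec}_j^{\,\gamma}\ \mathsf{inc}_j^{\,D}\ \mathsf{dec}_j^{\,D-\gamma'}
\]
requires $r_j=\gamma$ and changes $r_j$ to $\gamma'$. For each instruction, we include the rule $\mathsf{set}_0(\alpha,\alpha')\,\mathsf{set}_j(\gamma,\gamma')$.

The encodings are exactly the vectors $z\in[0,B]^d$ with $z_{2j+1}+4z_{2j+2}=4D$ for all $j$. Every rule preserves the left-hand sides of these equations. So if one end of a link is an encoding, then so is the other, and the link corresponds to an instruction. We let $a$ and $a'$ encode the initial and accepting configurations. All objects can be written down in logspace.
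\end{proof}

Sections~\ref{ssec:construction}--\ref{ssec:onlyif} prove the following lemma.

\begin{lemma}\label{lem:reduction}
Given an instance of \textsc{Balanced Rewriting} whose rules have total length $\ell$, one can construct in polynomial time an equivalent instance of \SSR{} with $(d+B+\ell)^{O(1)}$ items, in which all numbers are at most $4^d(d+B+\ell)^{O(1)}$. If $d$ is logarithmic in the input length, then the instance can be written in unary using logarithmic space.
\end{lemma}

\subsection{Construction}
\label{ssec:construction}

Let $\omega_1\cdots\omega_\ell$ be the concatenation of the rules, and put $\pi_t=\omega_1+\dots+\omega_t$ for $t\in[0,\ell]$. We call $t$ a \emph{break} if $t=0$ or a rule ends with the letter $\omega_t$. Note that $\val(\pi_t)=0$ for every break $t$.

A \emph{position} is a pair $(t,z)\in[0,\ell]\times[0,B]^d$ with $\val(z)=\val(a)+\val(\pi_t)$. Let $\mathcal A$ be the graph on the positions with two kinds of edges:
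\begin{itemize}
\item an edge between positions $(t-1,z)$ and $(t,z+\omega_t)$;
\item an edge between positions $(t,z)$ and $(t',z)$ for distinct breaks $t$ and $t'$.
\end{itemize}

\begin{observation}\label{obs:positions}
The vectors $a$ and $a'$ are equivalent if and only if $(0,a)$ and $(0,a')$ are connected in $\mathcal A$.
\end{observation}
\begin{proof}
A link between vectors $z$ and $z'$ of value $\val(a)$ gives a walk from $(0,z)$ to $(0,z')$: go to a break at one end of the rule, follow its letters, and return to the break $0$.

Conversely, split a walk in $\mathcal A$ at every position whose index is a break. An edge of the second kind does not change $z$. Any other piece stays within the indices of one rule and keeps $z-\pi_t$ constant. Either it ends where it began, or it visits all indices of the rule. In the latter case its two end vectors are linked.
\end{proof}

\paragraph{Checkpoints.}
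Put $K=50$. A \emph{checkpoint} is a triple $(x,y,t)\in[0,2K\ell]\times[0,K]\times[0,\ell]$ that satisfies at least one of the following:
\begin{itemize}
\item $y=K$ and $|x-2Kt|\le K$ \hfill (the top rail)
\item $x=2Kt$ and $t$ is a break \hfill (the rungs)
\item $y=0$ and $t=0$. \hfill (the bottom rail)
\end{itemize}
We call $(x,y)$ its \emph{point} and $t$ its \emph{label}. If $y<K$, then the label is a break. Let $\Gamma$ be the set of checkpoints. Put
\[
P=(B+\ell)\,4^{d+1},\qquad Q=(2K\ell+2)P,\qquad R=(K+1)Q,\qquad w=4|\Gamma|R .
\]
Vectors in $[0,B]^d$ have nonnegative values less than $B\,4^{d+1}/3$, and $|\val(\pi_t)|\le\ell\,4^d$. Hence
\begin{equation}\label{eq:P}
|\val(a)+\val(\pi_t)-\val(z)|+4^d<P\qquad\text{for all } t\in[0,\ell],\ z\in[0,B]^d .
\end{equation}
For $c=(x,y,t)\in\Gamma$, define
\[
\cut(c)=\val(a)+\val(\pi_t)+Px+Qy .
\]
By~\eqref{eq:P} with $z=0$, we have $\cut(c)<R$. We also have $\cut(c)\ge0$, since either $y=K$ or $\val(\pi_t)=0$.

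\paragraph{Items.}
Put $m=dB+2K\ell+K$, $L=mw+R$, and $H=L+w$. We specify the large items by their slacks, so an item of slack $e$ has size $w-e$. They form the following \emph{groups}:
\begin{itemize}
\item for each $g\in[d]$, a group of $B$ \emph{memory items} of slack $4^g$;
\item $2K\ell$ \emph{horizontal items} of slack $P$;
\item $K$ \emph{vertical items} of slack $Q$;
\item $m+1$ \emph{spare items} of slack $0$.
\end{itemize}
Exactly $m$ of them are not spare, and the sum of all slacks is less than $R$. In addition, each checkpoint $c$ has its own small item, of size $R+\cut(c)$. These items are indeed large and small, respectively, because $2R\le w/2$.

The \emph{level} of a set $X$ is the number of its large items. Its \emph{state} is $(z,x,y)$, where $z_g$, $x$, and $y$ are the numbers of its items of slack $4^g$, $P$, and $Q$, respectively. The sum of the slacks of its large items is
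\[
e(X)=\val(z)+Px+Qy .
\]
We say that $X$ is \emph{clean at} $c=(x,y,t)$ \emph{with vector} $z$ if
\begin{itemize}
\item its level is $m$ or $m+1$,
\item its only small item is the item of $c$, and
\item its state is $(z,x,y)$ and $(t,z)$ is a position.
\end{itemize}
Then $e(X)=\cut(c)$, so $s(X)\in\{L,H\}$ and $X$ is feasible. We call $(t,z)$ the \emph{position of} $X$.

Fix an order within each group. For a checkpoint $c=(x,y,t)$ and a position $(t,z)$, let $X(c,z)$ be the set of level $m$ that is clean at $c$ with vector $z$ and meets each group in an initial segment. This set exists, since between $0$ and $m$ spare items are needed to reach level $m$. The initial and target sets are
\[
S=X((0,0,0),a),\qquad S'=X((0,0,0),a').
\]
The instance has the size claimed in Lemma~\ref{lem:reduction} and can be computed in polynomial time. If $d$ is logarithmic, then all numbers have logarithmically many bits, and they can be computed and printed in unary in logarithmic space.

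The next lemma describes all moves that flip a large item.

\begin{lemma}\label{lem:flip}
Let $i$ be a large item, $i\notin X^-$, and $X^+=X^-\cup\{i\}$. Both $X^-$ and $X^+$ are feasible if and only if $X^-$ has level $m$ and contains exactly one small item, whose checkpoint $c$ satisfies
\[
e(X^-)\le\cut(c)\le e(X^+).
\]
\end{lemma}
\begin{proof}
Let $h$ be the level of $X^-$, and let $\sigma$ be the total of its small items. Then $s(X^-)=hw-e(X^-)+\sigma$ and $s(X^+)=(h+1)w-e(X^+)+\sigma$. Both sets are feasible if and only if $s(X^-)\ge L$ and $s(X^+)\le H$, that is,
\[
e(X^-)\le (h-m)w+\sigma-R\le e(X^+).
\]
The two outer terms lie in $[0,R-1]$, and $|\sigma-R|\le 2|\Gamma|R=w/2$. So these inequalities force $h=m$ and then $R\le\sigma<2R$. Every small item has size at least $R$, so there is exactly one, and $\sigma-R=\cut(c)$. The converse is immediate.
\end{proof}

By Observation~\ref{obs:positions}, it remains to prove that $S\sim S'$ if and only if $(0,a)$ and $(0,a')$ are connected in $\mathcal A$.

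\subsection{The if direction}

\begin{lemma}\label{lem:step}
If the states of $X(c,z)$ and $X(c',z')$ are equal, or differ by one in a single coordinate, then $X(c,z)\sim X(c',z')$.
\end{lemma}
\begin{proof}
If the states are equal, then the sets differ only in small items, and Observation~\ref{obs:small} applies. Otherwise, we may assume that the second state is the larger one.

Add to $X(c,z)$ the next item of the group in which the states differ. This is a move by Lemma~\ref{lem:flip}, because $e(X(c,z))=\cut(c)$. For the same reason, adding the next spare item to $X(c',z')$ is a move. The two resulting sets have level $m+1$ and the same state, so they have the same large items. We apply Observation~\ref{obs:small} again.
\end{proof}

Fix a position $(t,z)$. The points of the checkpoints with label $t$ form a connected subset of the grid $\mathbb Z^2$. It consists of a segment of the top rail, a rung if $t$ is a break, and the bottom rail if $t=0$. By Lemma~\ref{lem:step}, all sets $X(c,z)$ such that $c$ has label $t$ are reachable from each other.

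Lemma~\ref{lem:step} also lets us follow the edges of $\mathcal A$. For an edge between $(t-1,z)$ and $(t,z+\omega_t)$, we use the two checkpoints with point $((2t-1)K,K)$. For a break $t$, we pass between $(t,z)$ and $(0,z)$ using the checkpoints $(2Kt,0,t)$ and $(2Kt,0,0)$. Hence a walk from $(0,a)$ to $(0,a')$ in $\mathcal A$ yields $S\sim S'$.

\subsection{The only-if direction}
\label{ssec:onlyif}

We begin by restating Lemma~\ref{lem:flip} in terms of states. No restriction on the vertical items will be needed.

\begin{lemma}\label{lem:local}
Consider a move that flips a large item and changes the state from $(z,x,y)$ to $(z',x',y')$.
\begin{enumerate}
\item[(a)] If the item is horizontal, then $(x,y)$ or $(x',y')$ is the point of a checkpoint.
\item[(b)] If it is a memory item, then there is a checkpoint $(x,y,t)$ such that $\val(a)+\val(\pi_t)$ lies in the closed interval between $\val(z)$ and $\val(z')$.
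\item[(c)] If it is spare, then the sets before and after the move are clean and have the same position.
\end{enumerate}
\end{lemma}
\begin{proof}
By reversibility, we may assume that the item $i$ is added. In all three cases, $e(i)\le P$. Let $(\bar x,\bar y,t)$ be the checkpoint given by Lemma~\ref{lem:flip}, and put $\eta=\val(a)+\val(\pi_t)-\val(z)$. Then
\[
0\le \eta+P(\bar x-x)+Q(\bar y-y)\le e(i).
\]
By~\eqref{eq:P}, we have $|\eta+P(\bar x-x)|<(2K\ell+1)P=Q-P$. This forces $\bar y=y$.

If $i$ is horizontal, then $|\eta|<P$ gives $-P<P(\bar x-x)<2P$. Thus $\bar x\in\{x,x+1\}$, which proves~(a). Otherwise $e(i)\le4^d$, and~\eqref{eq:P} gives $P|\bar x-x|<P$. Thus $\bar x=x$ and $0\le\eta\le e(i)$, which proves~(b). For a spare item we obtain $\eta=0$, and (c) follows from Lemma~\ref{lem:flip}.
\end{proof}

By (b), each change of the memory has to cross one of certain thresholds. The next lemma shows that two neighboring thresholds allow very little. A \emph{step} adds a letter to a vector. A step from $b$ to $b'$ \emph{crosses} a number if the number lies in the closed interval between $\val(b)$ and $\val(b')$.

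\begin{lemma}\label{lem:cross}
Let $\omega$ be a letter. Suppose that $b\in\mathbb Z^d$ is obtained from the zero vector by steps each of which crosses $0$ or $\val(\omega)$. Then $|b_1+\dots+b_d|\le2$. Moreover, $\val(b)=0$ implies $b=0$, and $\val(b)=\val(\omega)$ implies $b=\omega$.
\end{lemma}
\begin{proof}
By negating all vectors if necessary, we may assume that $\omega=\uu_g$. Let $T$ be the set of vectors in $\{-1,0,1\}^d$ whose nonzero entries alternate in sign. Note that $0\in T$ and $T=-T$. For a nonzero $v\in T$, call the largest index $h$ with $v_h\ne0$ its \emph{top}. Induction on the number of nonzero entries gives
\begin{equation}\label{eq:top}
\tfrac34\cdot4^h\le v_h\val(v)\le4^h .
\end{equation}

We first show that
\begin{equation}\tag{$*$}\label{eq:star}
\text{if } v\in T \text{ and a step from } v \text{ to } v' \text{ crosses } 0, \text{ then } v'\in T.
\end{equation}
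This is clear for $v=0$. Otherwise, let $h$ be the top of $v$. By~\eqref{eq:top}, the step adds $-v_h\uu_j$ for some $j\ge h$. It either deletes the top entry or creates a new top entry of the opposite sign. In both cases $v'\in T$.

Next suppose that $v\in T$ and that the step from $v$ to $v'$ crosses $4^g$ but not $0$. We show that $v'\in\uu_g+T$. Both $\val(v)$ and $\val(v')$ are positive, so $v$ has a top $h$ with $v_h=1$.
\begin{itemize}
\item If $h<g$, then $\val(v)\le4^{g-1}$, and so the step adds $\uu_j$ for some $j\ge g$. The vector $v'-\uu_g$ equals $v$ if $j=g$, and equals $v-\uu_g+\uu_j$ if $j>g$. Both belong to $T$.
\item If $h=g$, then $v-\uu_g\in T$, and the step from $v-\uu_g$ to $v'-\uu_g$ crosses $0$. Hence $v'-\uu_g\in T$ by~\eqref{eq:star}.
\item If $h>g$, then $\val(v)>4^g$, and so the step subtracts some $\uu_j$. As $\val(v')>0$, we have $j<h$. Then $\val(v')\ge(\frac34-\frac14)4^h>4^g$, and the step does not cross $4^g$. So this case does not occur.
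\end{itemize}

Thus a step that crosses $0$ or $4^g$ leads from $T$ into $T\cup(\uu_g+T)$. The map $v\mapsto\uu_g-v$ exchanges $T$ with $\uu_g+T$, and it exchanges the two thresholds. So the same holds for steps that start in $\uu_g+T$. We conclude that $b\in T\cup(\uu_g+T)$.

The entries of a vector in $T$ sum to $-1$, $0$, or $1$, which proves the first assertion. All entries of $b$ and of $b-\uu_g$ have absolute value at most $2$. Such a vector has value $0$ only if it is zero, because its nonzero entry of smallest index would have to be divisible by $4$. This proves the other two assertions.
\end{proof}

We can now analyze the part of a sequence between two flips of spare items. The idea is that the level and the number of spare items are essentially fixed there. Lemma~\ref{lem:cross} almost fixes the number of memory items as well. So the point $(x,y)$ can only move diagonally, which soon takes it off the ladder.

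\begin{lemma}\label{lem:excursion}
Let $X_0,\dots,X_p$ be a sequence of moves that flips no spare item. If $X_0$ and $X_p$ are clean, then their positions are equal or adjacent in $\mathcal A$.
\end{lemma}
\begin{proof}
Let $(z^r,x_r,y_r)$ be the state of $X_r$, and let $(t,z^0)$ and $(t',z^p)$ be the positions of $X_0$ and $X_p$. Consider the square
\[
W=\{(x,y)\in\mathbb Z^2 : |x-x_0|\le20,\ |y-y_0|\le20\}.
\]
We say that a checkpoint is in $W$ if its point is. The side length of $W$ is less than $K$, so $W$ meets at most one rail and at most one rung. Furthermore, one of the following holds:
\begin{enumerate}
\item[(i)] all checkpoints in $W$ have breaks as labels;
\item[(ii)] for some $j\in[\ell]$, all checkpoints in $W$ have labels in $\{j-1,j\}$.
\end{enumerate}
Indeed, (i) holds if $W$ misses the top rail. Otherwise $W$ misses the bottom rail, so every checkpoint $(x,y,\tau)$ in $W$ satisfies $|x-2K\tau|\le K$. Two such labels differ by at most $(2K+40)/(2K)<2$, which gives~(ii).

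We fix a case that holds and choose a letter $\omega$. In case~(i), it is arbitrary. In case~(ii), we put $\omega=\omega_j$ if $t=j-1$, and $\omega=-\omega_j$ if $t=j$. Then
\[
\val(\pi_\tau)-\val(\pi_t)\in\{0,\val(\omega)\}
\]
for the label $\tau$ of every checkpoint in $W$. Recall that $\val(z^0)=\val(a)+\val(\pi_t)$. By Lemma~\ref{lem:local}(b), as long as the points $(x_r,y_r)$ have stayed in $W$, each change of $z^r-z^0$ is a step that crosses $0$ or $\val(\omega)$. So Lemma~\ref{lem:cross} applies to $z^r-z^0$ during this time.

We claim that the points never leave $W$. Suppose otherwise, and let $q$ be the last index before they leave $W$ for the first time. Then $(x_q,y_q)$ is on the boundary of $W$. By Lemma~\ref{lem:flip}, all sets in the sequence have level $m$ or $m+1$. They all have the same number of spare items. By Lemma~\ref{lem:cross}, for $r\le q$ the numbers of memory items in $X_r$ and $X_0$ differ by at most $2$. Therefore
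\begin{equation}\label{eq:band}
|(x_r-x_0)+(y_r-y_0)|\le3\qquad\text{for all } r\le q .
\end{equation}
Let $C$ be the set of points $(x,y)$ of checkpoints in $W$ with $|(x-x_0)+(y-y_0)|\le3$. At most seven of them lie on the rail that meets $W$, and the others lie on a single rung. So the points of $C$ have at most eight different $x$-coordinates.

By Lemma~\ref{lem:local}(a) and~\eqref{eq:band}, whenever $x_{r-1}\ne x_r$ with $r\le q$, one of $x_{r-1}$ and $x_r$ is among these eight values. Thus the walk $x_0,\dots,x_q$ uses at most $16$ different edges of the integer line. We obtain $|x_q-x_0|\le16$, and then $|y_q-y_0|\le19$ by~\eqref{eq:band}. This contradicts the fact that $(x_q,y_q)$ is on the boundary of $W$, and the claim follows.

The checkpoint of $X_p$ is therefore in $W$, and Lemma~\ref{lem:cross} applies to $b=z^p-z^0$. This vector has value $\val(\pi_{t'})-\val(\pi_t)$. In case~(i), both $t$ and $t'$ are breaks, so $b=0$. In case~(ii), we obtain $b=0$ if $t'=t$, and $b=\omega$ if $t'\ne t$. In all cases, the two positions are equal or adjacent in $\mathcal A$.
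\end{proof}

Now assume that $S\sim S'$, and split a sequence from $S$ to $S'$ at the moves that flip spare items. By Lemma~\ref{lem:local}(c), each piece begins and ends with a clean set, and the moves between the pieces preserve the position. Lemma~\ref{lem:excursion} then gives a walk from $(0,a)$ to $(0,a')$ in $\mathcal A$. This finishes the proof of Lemma~\ref{lem:reduction}.

\subsection{Completeness and running time}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Membership was shown in Section~\ref{sec:pre} and Theorem~\ref{thm:alg}. For hardness, we compose the reductions of Lemmas~\ref{lem:rewriting} and~\ref{lem:reduction}. For a language in PSPACE, the resulting numbers have polynomially many bits. For a language in $\DSPACE(\log^2N)$, we have $d=O(\log N)$, so the numbers are bounded by a polynomial and can be written in unary in logarithmic space.
\end{proof}

The running time in Theorem~\ref{thm:alg} is now seen to be optimal, up to the constant in the exponent.

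\begin{corollary}\label{cor:eth}
Unless ETH fails, unary \SSR{} cannot be solved in time $N^{o(\log N)}$.
\end{corollary}
\begin{proof}
The language of padded satisfiable 3-CNF formulas that have length $N$ and at most $\log^2N$ variables belongs to $\DSPACE(\log^2N)$. A formula with $\nu$ variables has $O(\nu^3)$ distinct clauses, so it can be padded to such a length $N=2^{O(\sqrt\nu)}$. By Theorem~\ref{thm:hard}, we obtain an equivalent unary instance of \SSR{} of length $2^{O(\sqrt\nu)}$ in time $2^{O(\sqrt\nu)}$. An algorithm as in the statement would solve it in time $2^{o(\nu)}$.
\end{proof}

\section{Remarks on related problems}

\paragraph{Knapsack and hypercube paths.}
In \textsc{Knapsack Reconfiguration}~\cite{CDEHW20}, each item has a weight and a profit. A set is feasible if its weight is at most a capacity and its profit is at least a threshold. More generally, \textsc{Constrained Hypercube Path} asks for a path between two points of $\{0,1\}^n$ along which a given list of linear inequalities holds. Both problems are in PSPACE, and \SSR{} is the case of \textsc{Knapsack Reconfiguration} in which weights equal profits.

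\begin{corollary}
\textsc{Knapsack Reconfiguration} is PSPACE-complete. The same holds for \textsc{Constrained Hypercube Path} with two inequalities.
\end{corollary}

The number two cannot be lowered. With one inequality $f(x)\le\beta$, any two solutions are connected: among the coordinates in which they differ, flip first those whose flip decreases $f$.

\paragraph{Two bins.}
In \textsc{Repacking}~\cite{KKMN24}, items are distributed among bins of a common capacity, and a step moves one item to another bin without exceeding the capacity. The bins are unlabeled, and items of equal size are indistinguishable.

\begin{corollary}
\textsc{Repacking} is PSPACE-complete even with two bins.
\end{corollary}
\begin{proof}
Membership follows from Proposition~\ref{prop:savitch}. For hardness, take the instance of Section~\ref{ssec:construction} and use the capacity $\kappa=H+s(U)+2w+2$. We represent a set $X$ as follows. The first bin holds $X$ and an extra item of size $\kappa-H$. The second bin holds $U\setminus X$ and two extra items of sizes $w+1$ and $H+L+w+1$. Both bins respect the capacity if and only if $X$ is feasible.

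The total free space is $w$. The extra items are larger than $w$, so they never move, and they distinguish the two bins. Thus the packing of $S'$ can be reached from that of $S$ if and only if $S\sim X$ for some set $X$ with the same multiset of sizes as $S'$.

The groups have distinct sizes, and $(0,0,0)$ is the only checkpoint $c$ with $\cut(c)=\val(a)$. So such a set $X$ is clean with position $(0,a')$. This is the only property of $S'$ used in Section~\ref{ssec:onlyif}. Hence the repacking instance is equivalent to the instance of \textsc{Balanced Rewriting}.
\end{proof}

\paragraph{Approximation.}
In the optimization version of~\cite{ID14}, we are given $H$, $S$, and $S'$, and we maximize the value $L$ for which $S\sim S'$. The optimum is an integer of size at most $H$. A fully polynomial-time approximation scheme, run with error $1/(H+1)$, would therefore solve unary \SSR{} in polynomial time. By Corollary~\ref{cor:eth}, no such scheme exists unless ETH fails.

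\section{Conclusion}

We showed that \textsc{Subset Sum Reconfiguration} is PSPACE-complete, and that its unary version is complete for $\DSPACE(\log^2N)$. The upper and lower bounds have a common source. An instance of width $w$ has $O(\log w)$ scales of slack. Each scale can store a counter, and it cannot store much more.

The unary version of \textsc{Knapsack Reconfiguration} remains open. It is hard for $\DSPACE(\log^2N)$ by Theorem~\ref{thm:hard}, but the proof of Theorem~\ref{thm:alg} uses the fact that the two constraints are parallel. Does it admit a quasi-polynomial algorithm, or is it PSPACE-complete? More generally, Cardinal et al.~\cite{CDEHW20} showed that some constant number of inequalities with polynomially bounded coefficients gives PSPACE-hardness. It would be interesting to find the smallest such number.

\begin{thebibliography}{99}

\bibitem{CDEHW20}
J.~Cardinal, E.~D. Demaine, D.~Eppstein, R.~A. Hearn, and A.~Winslow,
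\emph{Reconfiguration of satisfying assignments and subset sums: Easy to find, hard to connect},
Theor. Comput. Sci., 806 (2020), pp.~332--343. arXiv:1805.04055.

\bibitem{GIKO22}
T.~Gima, T.~Ito, Y.~Kobayashi, and Y.~Otachi,
\emph{Algorithmic meta-theorems for combinatorial reconfiguration revisited},
in ESA 2022, LIPIcs 244, pp.~61:1--61:15. Full version: arXiv:2207.01024.

\bibitem{GKMP09}
P.~Gopalan, P.~G. Kolaitis, E.~Maneva, and C.~H. Papadimitriou,
\emph{The connectivity of Boolean satisfiability: Computational and structural dichotomies},
SIAM J. Comput., 38 (2009), pp.~2330--2355.

\bibitem{HD05}
R.~A. Hearn and E.~D. Demaine,
\emph{PSPACE-completeness of sliding-block puzzles and other problems through the nondeterministic constraint logic model of computation},
Theor. Comput. Sci., 343 (2005), pp.~72--96.

\bibitem{Heuvel13}
J.~van den Heuvel,
\emph{The complexity of change},
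in Surveys in Combinatorics 2013, Cambridge University Press, pp.~127--160.

\bibitem{IP01}
R.~Impagliazzo and R.~Paturi,
\emph{On the complexity of $k$-SAT},
J. Comput. Syst. Sci., 62 (2001), pp.~367--375.

\bibitem{ID14}
T.~Ito and E.~D. Demaine,
\emph{Approximability of the subset sum reconfiguration problem},
J. Comb. Optim., 28 (2014), pp.~639--654. Preliminary version in TAMC 2011.

\bibitem{IDerr}
T.~Ito and E.~D. Demaine,
Erratum to~\cite{ID14}, available from
\url{https://erikdemaine.org/papers/SubsetSumReconfiguration_JOCO/}.

\bibitem{IDHPSUU11}
T.~Ito, E.~D. Demaine, N.~J.~A. Harvey, C.~H. Papadimitriou, M.~Sideri, R.~Uehara, and Y.~Uno,
\emph{On the complexity of reconfiguration problems},
Theor. Comput. Sci., 412 (2011), pp.~1054--1065.

\bibitem{KKMN24}
J.~Kam, S.~Kamali, A.~Miller, and N.~Nishimura,
\emph{Reconfiguration of multisets with applications to bin packing},
in WALCOM 2024. Full version: arXiv:2405.05535.

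\bibitem{KKMT19}
D.~Knop, M.~Kouteck\'y, T.~Masa\v{r}\'ik, and T.~Toufar,
\emph{Simplified algorithmic metatheorems beyond MSO: Treewidth and neighborhood diversity},
Log. Methods Comput. Sci., 15(4) (2019).

\bibitem{LP82}
H.~R. Lewis and C.~H. Papadimitriou,
\emph{Symmetric space-bounded computation},
Theor. Comput. Sci., 19 (1982), pp.~161--187.

\bibitem{MM82}
E.~W. Mayr and A.~R. Meyer,
\emph{The complexity of the word problems for commutative semigroups and polynomial ideals},
Adv. Math., 46 (1982), pp.~305--329.

\bibitem{Nishimura18}
N.~Nishimura,
\emph{Introduction to reconfiguration},
Algorithms, 11(4) (2018), article 52.

\bibitem{Reingold08}
O.~Reingold,
\emph{Undirected connectivity in log-space},
J. ACM, 55(4) (2008), article 17.

\bibitem{Savitch70}
W.~J. Savitch,
\emph{Relationships between nondeterministic and deterministic tape complexities},
J. Comput. Syst. Sci., 4 (1970), pp.~177--192.

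\bibitem{Wrochna18}
M.~Wrochna,
\emph{Reconfiguration in bounded bandwidth and tree-depth},
J. Comput. Syst. Sci., 93 (2018), pp.~1--10.

\end{thebibliography}

\end{document}
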